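# The Sign of the Electroweak Precision Parameters $W$ and $Y$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the positivity constraints $W,Y\ge0$ to gauge theories where the spectral argument does not apply, because heavy vectors and scalars couple the leptons to heavy partner fermions. We compute the complete one-loop result for arbitrary masses and representations. A heavy vector, whose self-energy gives $-37/60$, gives at least $+1/4$ once its own vertex and box terms are included. Under a simple condition on gauge charges, this proves $W-V\ge0$ and $Y\ge0$ with explicit margins. For SU(2) the condition is optimal: every vertex that violates it occurs in a weakly coupled universal theory with $W,Y<0$. We apply the result to the Littlest Higgs with $T$-parity, and find $W,Y>0$ for every mirror-fermion mass.

## 1 Introduction

Model builders have few quantities whose sign is known in advance, and tend to trust those few well outside the range where the sign was derived. The oblique parameters $W$ and $Y$ [1] are an example.

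Cacciapaglia, Csáki, Marandella and Strumia [2] condensed the leptonic precision data into seven generalized oblique parameters, and derived $W,Y\ge0$ from the Källén–Lehmann representation. They also noted a gap. If the Standard Model (SM) gauge group sits inside a larger non-abelian group, states of negative norm enter the propagators. They named the Littlest Higgs with $T$-parity as a possible counterexample, to be decided by a complete one-loop computation. The worry has a basis: in units where a real scalar gives $1/60$, the self-energy of a heavy vector gives $-37/60$ [3]. The caveat was repeated in [4].

The strongest positivity result known to us is due to McCullough, Riembau and Ricci [5]. It holds at leading order in the SM gauge couplings, if the SM fermions feel the new sector only through the weak gauging of its symmetries. They show that the negative self-energy is unphysical in that setting. Models with $T$-parity are not covered, since their fermions couple directly to heavy states.

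Direct couplings have been studied with dispersive sum rules [6]. Guedes, McCullough and Olgoso [7] classified the signs of one-loop Higgs and four-fermion operators, including those from vectors. They observed that crossed boxes can flip a sign, and that different diagrams can combine into squares. They work in the limit of vanishing SM couplings, which removes the self-energy and vertex terms at issue here. General penguin and box formulæ are known for flavour-changing processes [8].

We keep all these terms and obtain three results:

1. A lower bound on $W-V$ and on $Y$, valid for any spectrum in the class defined below. Only two terms in it can be negative, and a condition on gauge charges makes both non-negative.
2. An answer to the question raised in [2]: the loops of the Littlest Higgs with $T$-parity do not violate positivity.
3. Renormalizable theories that are universal at low energy and have $W,Y<0$. They contain no new vectors, so the violation is unrelated to negative norms.

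Section 2 gives the one-loop formula and states the bound. Section 3 applies it to three models, and section 4 proves it. The diagrams are computed and checked in the appendix.

## 2 The parameters at one loop

We use left-handed lepton fields $L$ and $E$, with $Y_L=-1/2$ and $Y_E=1$, and their flavour-summed currents $J_E$, $J_L$ and $J_L^a=\bar L\gamma\tau^aL$. After using the equations of motion, heavy physics affects four-lepton amplitudes through

$$\mathcal L=\tfrac12c_{EE}J_E^2+c_{EL}J_E\!\cdot\! J_L+\tfrac12c_{LL}J_L^2+\tfrac12c'_{LL}J_L^a\!\cdot\! J_L^a .$$

The generalized parameters of [2] are

$$Y=-\frac{M_W^2}{g'^2}c_{EE},\qquad V=-\frac{M_W^2}{g^2}(c_{EE}+4c_{EL}+4c_{LL}),\qquad W-V=-\frac{4M_W^2}{g^2}c'_{LL}.\tag{2.1}$$

They are coefficients of on-shell amplitudes, and hence gauge independent. In universal theories $V=0$ at dimension 6, and $W,Y$ are the usual parameters.

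We consider renormalizable gauge theories, broken to the SM group well above the weak scale. We neglect the SM Yukawa couplings and assume:

- **(a)** There is a ${\rm U}(3)_L\times{\rm U}(3)_E$ flavour symmetry under which all bosons are neutral.
- **(b)** Apart from its SM gauge couplings, a light lepton couples only to a heavy boson together with a heavy fermion, which we call a partner.

Assumption (b) holds if the heavy fields are odd under a $T$-parity. By (a), the partners are Dirac fermions. For $\psi=L,E$ the interactions are

$$\mathcal L=\sum_I\bar\Psi_I\left(\gamma^\mu A^\alpha_\mu G_I^\alpha+\phi^i\lambda_I^i\right)\psi+{\rm h.c.}\tag{2.2}$$

The partner multiplet $\Psi_I$ has mass $m_I$. The vectors $A^\alpha$ and scalars $\phi^i$ are real, with masses $M_\alpha$ and $M_i$. The scalars include the Goldstone bosons, which have mass $M_\alpha$ in Feynman gauge. The SM generators $t^a,t^Y$ on the bosons are imaginary and antisymmetric.

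Gauge invariance gives two relations:

$$\sum_I\left(G_I^{\alpha\dagger}G_I^\beta-G_I^{\beta\dagger}G_I^\alpha\right)=-g^2t^a_{\alpha\beta}T^a-g'^2t^Y_{\alpha\beta}Y_\psi,\qquad \lambda_I^\alpha=i\frac{m_I}{M_\alpha}G_I^\alpha .\tag{2.3}$$

The first is the commutator of two broken generators, projected on the light leptons. By (b), only SM generators survive on its right-hand side. The second is the usual coupling of the Goldstone boson eaten by $A^\alpha$.

We treat $W-V$ and $Y$ together, and call either of them $P$. A gauge-index matrix $O$ equals $O_L+O_aT^a$ on $L$, with $T^a=\tau^a/2$, and equals $O_E$ on $E$. Our notation is:

| $P$ | lepton | coupling $g$ | generators $t$, $T$ | $\langle O\rangle$ |
|---|---|---|---|---|
| $W-V$ | $L$ | $g$ | third component of isospin | $O_3$ |
| $Y$ | $E$ | $g'$ | hypercharge | $O_E$ |

The index of a boson multiplet is $\mu={\rm tr}\,t^2$, summed over its real components. For a Dirac multiplet, $\mu={\rm tr}\,T^2$.

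The complete one-loop result is

$$\frac{16\pi^2}{M_W^2}P=g^2\Sigma-2\kappa+\frac2{g^2}\mathcal B .\tag{2.4}$$

We now give its three terms in background Feynman gauge [9].

### 2.1 Oblique corrections

The self-energy is [3]

$$\Sigma=-\sum_{\rm vectors}\frac{37\mu}{60M^2}+\sum_{\rm scalars}\frac{\mu}{60M^2}+\sum_{\rm Dirac}\frac{4\mu}{15m^2}.\tag{2.5}$$

The first sum includes Goldstone bosons and ghosts, and the second runs over physical scalars. A Majorana fermion counts as half a Dirac fermion.

### 2.2 Vertex corrections

The lepton gauge vertex is multiplied by $1+\kappa q^2/16\pi^2$, where

$$\kappa=\sum_{B,I}\left(C_BF^B+C_\Psi F^\Psi\right).\tag{2.6}$$

The sum runs over boson multiplets $B$, Goldstone bosons included, and over partners $I$. The SM vector attaches to the boson in the first term, and to the partner in the second. The group factors are

$$C_B=-{\rm tr}_B\big(t\,\langle G_I^\dagger G_I\rangle\big),\qquad C_\Psi\,T=\sum_{\alpha\in B}G_I^{\alpha\dagger}T_IG_I^\alpha ,$$

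with $G\to\lambda$ for scalars. Define $\Delta=wM^2+(1-w)m^2$ and $\Delta'=wm^2+(1-w)M^2$. The loop functions for bosons of spin 0 and 1 are

$$\begin{aligned}F_0^B&=\int_0^1\!dw\,\frac{w^3}{6\Delta},&F_0^\Psi&=\int_0^1\!dw\,\frac{w^3}{6}\left[\frac2{\Delta'}+\frac{m^2}{\Delta'^2}\right],\\F_1^B&=\int_0^1\!dw\,\frac{w^3/3-2w^2}{\Delta},&F_1^\Psi&=\int_0^1\!dw\left[\frac{2w^3/3+2w(1-w)}{\Delta'}+\frac{m^2w^3}{3\Delta'^2}\right].\end{aligned}\tag{2.7}$$

Using $\Delta'\ge wm^2$ gives

$$0<F_0^\Psi\le\frac7{36m^2},\qquad0<F_1^\Psi\le\frac{25}{18m^2}.\tag{2.8}$$

### 2.3 Box corrections

Let $u$ be the squared Euclidean loop momentum, and $D_\alpha=1/(u+M_\alpha^2)$, with $D_i$ defined likewise. The partners enter through

$$a^{\alpha\beta}=\sum_I\frac{G_I^{\alpha\dagger}G_I^\beta}{u+m_I^2},\qquad b^{ij}=\sum_I\frac{\lambda_I^{i\dagger}\lambda_I^j}{u+m_I^2},\qquad d^{\alpha i}=\sum_I\frac{m_I\,(G_I^{\alpha\dagger}\lambda_I^i+{\rm h.c.})}{2(u+m_I^2)} .$$

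Write $a=a_S+ia_A$, with $a_S$ symmetric and $a_A$ antisymmetric in the boson indices, and split $b$ in the same way. All the brackets below are then real. The boxes give

$$\mathcal B=\int_0^\infty\! u\,du\left[u\sum_{\alpha\beta}D_\alpha D_\beta\langle a_A^{\alpha\beta}\rangle^2+\frac u4\sum_{ij}D_iD_j\langle b_A^{ij}\rangle^2+2\sum_{\alpha i}D_\alpha D_i\langle d^{\alpha i}\rangle^2\right]-\frac32\mathcal X,\tag{2.9}$$

$$\mathcal X=\int_0^\infty\! u^2du\sum_{\alpha\beta}D_\alpha D_\beta\left[\langle a_S^{\alpha\beta}\rangle^2-\langle a_A^{\alpha\beta}\rangle^2\right].\tag{2.10}$$

The term $\mathcal X$ comes from the crossed box with two vectors. Everything else in $\mathcal B$ is a sum of squares.

The parameter $V$ receives only boxes, because the hypercharge current drops out of the combination in (2.1). Thus

$$\frac{16\pi^2}{M_W^2}V=\frac2{g^2}\mathcal B_V\ge-\frac3{g^2}\mathcal X_V,\tag{2.11}$$

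where the subscript means that $\langle O\rangle=O_E+2O_L$.

### 2.4 A simple bound

Our main result is the following.

> **Theorem.** Under (a) and (b), for all masses, couplings and representations, the one-loop parameters obey
> $$\frac{16\pi^2}{M_W^2}P\ \ge\ g^2\Sigma_+-2\sum_{B,I}C_\Psi F^\Psi-\frac3{g^2}\mathcal X,\tag{2.12}$$
> $$\Sigma_+=\sum_{\rm vectors}\frac{\mu}{4M^2}+\sum_{\rm scalars}\frac{\mu}{180M^2}+\sum_{\rm Dirac}\frac{4\mu}{15m^2}.$$
> Suppose in addition that every vertex (2.2) obeys the *charge condition*
> $$j_B=j_\Psi+\tfrac12\quad\text{for }P=W-V,\qquad\qquad Y_\Psi\le0\quad\text{for }P=Y,\tag{2.13}$$
> where $j$ denotes weak isospin. Then $C_\Psi\le0$ and $\mathcal X\le0$, so that
> $$P\ \ge\ \frac{g^2M_W^2}{16\pi^2}\,\Sigma_+\ \ge\ 0 .\tag{2.14}$$

In words, the boson must carry off at least the whole charge of the lepton. If the theory is also universal, (2.14) gives $W,Y\ge0$. Since $\Sigma_+$ is a sum of positive terms, an experimental upper limit on $P$ then constrains each charged multiplet separately.

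## 3 Examples

In this section $g$ is the SU(2) coupling, $x=m^2/M^2$, and

$$I(x)=\int_0^\infty\frac{u^2\,du}{(u+1)^2(u+x)^2}\le\frac1{1+x}.$$

The inequality follows from $(u+1)(u+x)\ge u(u+1+x)$. In the first two examples we quote $W$ and $V$ in units of $g^2M_W^2/16\pi^2M^2$.

### 3.1 A minimal gauge model

Embed ${\rm SU}(2)_L$ in ${\rm Sp}(4)$, with each SM doublet in a $\mathbf 4$ of the same hypercharge. One scalar $\mathbf 4$ with zero hypercharge breaks ${\rm Sp}(4)\to{\rm SU}(2)_L$. It also pairs the two singlets in each fermion $\mathbf 4$ with right-handed fields. We give these partners a common mass $m$.

The only heavy vectors that couple to light leptons form a doublet with four real components, mass $M$ and $\mu=1$. Their couplings are $G^\alpha=g(1,i\vec\tau)^\alpha/\sqrt8$, which gives

$$\mathcal X_V=-\mathcal X=\frac{g^4I}{4M^2}.$$

The crossed box therefore cancels in $W$. The remaining terms are exactly those summed in eq. (4.4) below. So $W>1/4$ for every $m$, with

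$$W=\tfrac{139}{180}\quad(m\ll M),\qquad W=\tfrac3{10}\quad(m=M),\qquad V=-\tfrac34I(x).$$

The self-energy alone would give $-37/60$. Notice that $V<0$, which cannot happen in tree-level $Z'$ exchange [2]. This is why the theorem is stated for $W-V$.

### 3.2 The Littlest Higgs with $T$-parity

We take the model of [10], with a flavour-universal mirror mass $m$. Each lepton doublet couples to its mirror through two heavy vectors:

- a triplet $W_H$, with $G^a=gT^a$, $M=gf$ and $\mu=2$;
- a singlet $B_H$, with $G^2=g'^2/100$ and $M_B^2=g'^2f^2/5$.

This is a sigma model, but the one-loop four-lepton diagrams involve only SM gauge couplings and the vertices (2.2), which obey (2.3). Operators generated at the cutoff are not calculable and are not included.

The $B_H$ vertex violates the charge condition, so we use (2.11) and (2.12). With $\epsilon=g'^2/g^2<1$, the contributions to $W=(W-V)+V$ are:

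| Term | Lower bound |
|---|---|
| $W_H$ in $\Sigma_+$ | $1/2$ |
| three mirror lepton doublets in $\Sigma_+$ | $2/(5x)$ |
| $C_\Psi$ terms of $W_H$ and its Goldstone bosons | $0$ |
| $C_\Psi$ terms of $B_H$ and its Goldstone boson | $-\epsilon/(36x)-7/360$ |
| $W_HW_H$ in $\mathcal X$ and $\mathcal X_V$ | $\frac32I-\frac94I$ |
| $W_HB_H$ in $\mathcal X$ | $-6\epsilon/(100x)$ |
| $B_HB_H$ in $\mathcal X_V$ | $-12\epsilon^2/(10^4x)$ |

The fourth line uses (2.8). The last two use $u^2D_\alpha D_\beta\le1$.

The other heavy states only add to $W$. In particular, the scalar triplet couples $L$ to a doublet partner, which obeys (2.13). Summing the table gives

$$W\ge\frac12-\frac7{360}+\frac3{10x}-\frac3{4(1+x)}>\frac12-\frac7{360}-\frac18>\frac13 .$$

The second step holds because $x^2/8-13x/40+3/10$ has no real root.

The field $E$ has no partner and the heavy vectors have no hypercharge, so $Y$ is a sum of positive self-energies. Restoring units,

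$$W>\frac{M_W^2}{48\pi^2f^2},\qquad Y>0\tag{3.1}$$

for every mirror mass. The loops of this model do not realize the caveat of [2].

### 3.3 A universal theory with $W,Y<0$

Add $n$ real scalars in a representation $R$ of ${\rm SU}(2)_L$, with no couplings to the Higgs. For every SM fermion multiplet $\psi$, quarks included, add a Dirac partner of mass $m$ in $R\otimes\psi$, with

$$\mathcal L=y\sum_\psi\phi^i\,\bar\Psi_{\psi,i}\,\psi+{\rm h.c.}$$

Now $\lambda^{i\dagger}\lambda^j=y^2\delta^{ij}$. Hence $b_A=0$ and all boxes vanish, a cancellation familiar for real scalars [11]. Also $C_B=0$ and $C_\Psi=ny^2$.

The only fermionic effect at dimension 6 is therefore a form factor with $\kappa=ny^2F_0^\Psi>0$. It is the same for all fermions and all three gauge groups. It can be absorbed into the SM vectors, which multiplies their inverse propagators by $1-2\kappa p^2/16\pi^2$.

At one loop the theory is thus exactly universal, in the low-energy sense of [12]. Both $W$ and $Y$ are negative once $y^2/g^2$ and $y^2/g'^2$ are large enough. For one singlet scalar of mass $m$, we have $F_0^\Psi=1/(8m^2)$ and

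$$(\hat S,\hat T,W,Y)=\frac{M_W^2}{16\pi^2m^2}\left(-\frac{y^2}4,\ \ 0,\ \ \frac{8g^2}5-\frac{y^2}4,\ \ \frac{8g'^2}3-\frac{y^2}4\right).\tag{3.2}$$

Only ratios of couplings matter, so the violation persists at arbitrarily weak coupling, where higher loops are negligible. For the measured $g$, a negative $W$ would need $y\gtrsim1.7$.

Now choose $R$ to be isospin $j$, doubled if $j$ is half-integer. The vertices are of the allowed type $(j_B,j_\Psi)=(j,j-\frac12)$ and of the single excluded type $(j,j+\frac12)$. Every excluded type arises in this way. **No pair of isospins can be added to (2.13) without losing positivity.**

There is no conflict with [5], whose hypothesis forbids these Yukawa couplings. The example shows that this hypothesis cannot be replaced by universality of the low-energy effects. A measured $W<0$ would not by itself exclude the oblique description.

## 4 Proof of the bound

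We first prove (2.12). Apart from $\mathcal X$, every term of (2.9) is non-negative. We may therefore keep only the terms within one boson multiplet, counting a vector together with its Goldstone bosons. Multiplets with $\mu=0$ contribute nothing to $\Sigma$ or $C_B$, and can be dropped.

For each remaining multiplet we add its self-energy, its $C_B$ terms and these boxes. We set its mass to 1 and use $w=u/(1+u)$, so that

$$\frac{dw}{\Delta}=\frac{du}{(1+u)(u+m^2)},\qquad dw=\frac{du}{(1+u)^2}.$$

The vertex terms then depend on the partners through the same matrices $a,b$ as the boxes. Since $t$ is antisymmetric, the Cauchy–Schwarz inequality within the multiplet gives

$$\sum_{\alpha\beta}\langle a_A^{\alpha\beta}\rangle^2\ge\frac1\mu\big[{\rm tr}\,(t\langle a\rangle)\big]^2,\tag{4.1}$$

and likewise for $b$.

### 4.1 Scalars

Define the real function $\sigma$ by

$$-{\rm tr}\,(t\langle b\rangle)=\sum_I\frac{C_B}{u+m_I^2}=g^2\mu\,\frac{\sigma}{1+u}.$$

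In units of $g^2\mu$, the three terms add up to at least

$$\frac1{60}+\int_0^1\!dw\left[-\frac{w^3\sigma}3+\frac{w^2\sigma^2}2\right]=\frac1{180}+\frac12\int_0^1\!dw\,w^2\Big(\sigma-\frac w3\Big)^2\ge\frac1{180}.\tag{4.2}$$

### 4.2 Vectors

Here gauge invariance is essential. The first relation in (2.3) gives $\sum_IC_B=g^2\mu/2$ for the vector multiplet. The second gives $d=-b_A$ between the vectors and their Goldstone bosons, and multiplies $C_B$ by $m_I^2$ for the latter.

The entire partner spectrum therefore enters through one real function $r(u)$:

$$-{\rm tr}\,(t\langle b\rangle)=\frac{g^2\mu}2\,r,\qquad-{\rm tr}\,(t\langle a\rangle)=\frac{g^2\mu}2\,\frac{1-r}u .$$

In units of $g^2\mu$, the sum is at least

$$-\frac{37}{60}+\int_0^1\!dw\left[\Big(2w-\frac{w^2}3\Big)(1-r)-\frac{w^3r}{6(1-w)}+\frac{(1-r)^2}2+\Big(\frac{u^2}8+u\Big)r^2\right].\tag{4.3}$$

The first two terms of the integrand are the vector and Goldstone vertices, and the others are the boxes. With $r=(1-w)\rho$ this becomes

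$$\frac{139}{180}+\int_0^1\!dw\left[\frac{4-3w^2}8\rho^2-\Big(1+w-\frac73w^2+\frac12w^3\Big)\rho\right].\tag{4.4}$$

Massless partners correspond to $\rho=0$, and partners degenerate with the vector to $\rho=1$.

Put $\rho=1+\delta$ and $h(w)=w-\frac{19}{12}w^2+\frac12w^3$. Using $4-3w^2\ge1$ and $\int_0^1h^2dw=5/336$, we find that (4.4) equals

$$\frac3{10}+\int_0^1\!dw\left[\frac{4-3w^2}8\delta^2-h\,\delta\right]\ \ge\ \frac3{10}-2\int_0^1\!h^2dw=\frac{227}{840}>\frac14 .\tag{4.5}$$

This holds for any function $\delta$, and hence for any partner spectrum. Together with (4.2) it proves (2.12). The value $3/10$ is attained, so little is lost in the last step.

### 4.3 The charge condition

Gauge invariance of (2.2) means $T_IG_I=G_I(t+T)$, where $G_I$ acts on the product of the boson and lepton spaces. Let $C=\sum_{\alpha\in B}G_I^{\alpha\dagger}G_I^\alpha\ge0$.

For hypercharge, $C_\Psi=Y_\Psi C\le0$. For isospin, a vertex with $j_\Psi=j_B-\frac12$ has $t^aT^a=-(j_B+1)/2$. Therefore

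$$\tfrac34C_\Psi=C\left(t^aT^a+\tfrac34\right)=-\tfrac12j_\Psi C\le0 .$$

The same argument applies to scalars.

To treat $\mathcal X$, we first show that

$$\langle a\rangle=-tK,\qquad K\ge0,\qquad[K,t]=0 .\tag{4.6}$$

The operator $a$ is positive semidefinite and commutes with the total SM generators.

- For hypercharge, it is supported on bosons with $t=Y_\Psi-1<0$. This gives (4.6).
- For isospin, on bosons of isospin $j$ it is supported on total isospin $j-\frac12$. Different $j$ do not mix. By Schur's lemma $a=K'(j-2t^aT^a)/(2j+1)$, where $K'\ge0$ acts only on the multiplicity index. This gives (4.6) with $K=2K'/(2j+1)$.

The diagonal matrix $D={\rm diag}\,D_\alpha$ commutes with $t$, and $t^T=-t$. The sum in (2.10) is therefore

$${\rm tr}\big(D\langle a\rangle D\langle a\rangle^T\big)=-{\rm tr}\big[(D\,tKt\,D)\,K^T\big]\le0 ,$$

because both $D\,tKt\,D$ and $K^T$ are positive semidefinite. Hence $\mathcal X\le0$, which proves (2.14). ∎

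## 5 Conclusions

We computed $W$, $V$ and $Y$ at one loop in gauge theories where leptons couple to heavy bosons and partner fermions. The negative self-energy of a heavy vector is always overcome by vertex and box terms that gauge invariance requires, whatever the partner masses. Positivity can fail only through the partner's contribution to the lepton charge radius, or through the crossed vector box.

The charge condition (2.13) excludes both possibilities, and it is optimal for SU(2). In the Littlest Higgs with $T$-parity the terms that violate it are too small to change the sign. Without the condition, even a weakly coupled universal theory can have $W,Y<0$.

These are one-loop results. They do not cover bosons that carry lepton flavour, as in supersymmetry, or leptons that mix with heavy fermions through the Higgs.

## A The diagrams for a general Lagrangian

We use a Feynman gauge fixing for the heavy vectors that is covariant under the SM group [9]. It removes all vector–Goldstone mixing, including the vertex with one SM vector. The remaining quadratic terms are

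$$\tfrac12A_\mu\big[(\mathcal D^2+M^2)\eta^{\mu\nu}-2ig\,F^{\mu\nu}t\big]A_\nu-\tfrac12\phi(\mathcal D^2+M^2)\phi+\text{ghosts},$$

where $F^{\mu\nu}t$ is the SM field strength acting on the heavy vectors.

By (b), one-loop diagrams with only light internal lines are those of the SM, and cancel in the matching. A diagram with a heavy boson propagator outside the loop would need a tree-level coupling of that boson to two leptons. Only self-energies, vertices and boxes remain.

### A.1 Oblique corrections

Each multiplet adds to the inverse propagator

$$-p^2\frac{g^2\mu}{16\pi^2}\int_0^1dw\,f(w)\ln\!\big[1-w(1-w)p^2/M^2\big].$$

The weight $f$ is $\frac12(1-2w)^2$ for a real scalar, $8w(1-w)$ for a Dirac fermion, and $\frac32(1-2w)^2-4$ for a vector with its Goldstone bosons and ghosts. The $p^4$ term gives (2.5).

The exchange of a SM vector between two currents $J=\bar\psi\gamma T\psi$ is then

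$$\frac{g^2}2J^2\left[\frac1{q^2}+\frac{2\kappa-g^2\Sigma}{16\pi^2}\right].$$

By (2.1), its contact part is the contribution to $-g^2PJ^2/2M_W^2$. This gives the first two terms of (2.4).

### A.2 Vertex corrections

Take massless on-shell leptons with $q=p'-p$, and let $k,k'$ be the partner momenta. Each diagram is $i$ times its group factor times $\int d^dk/(2\pi)^d$ of a numerator over three propagator denominators.

Let $x_1,x_2$ be the Feynman parameters of the two lines that meet the SM vector, with $w=x_1+x_2$. After shifting the loop momentum to $\ell$, each numerator reduces between the spinors to $(-\frac12N_0\ell^2+N_1)\gamma^\mu$. We abbreviate $\hat k=\gamma\cdot k$.

| Function | Numerator | $N_0$ | $N_1$ |
|---|---|---|---|
| $F_0^B$ | $\hat k\,(p+p'-2k)^\mu$ | 1 | $0$ |
| $F_1^B$ | $2\hat k\,(p+p'-2k)^\mu-2(\hat q\hat k\gamma^\mu-\gamma^\mu\hat k\hat q)$ | 2 | $-2wq^2$ |
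| $F_0^\Psi$ | $\hat k'\gamma^\mu\hat k+m^2\gamma^\mu$ | 1 | $x_1x_2q^2+m^2$ |
| $F_1^\Psi$ | $2(\hat k\gamma^\mu\hat k'+m^2\gamma^\mu)$ | 2 | $2(1-x_1)(1-x_2)q^2+2m^2$ |

Up to a constant, the loop integral is

$$\frac1{16\pi^2}\int dx_1dx_2\left[-N_0\ln\Delta_q+\frac{N_1}{\Delta_q}\right].$$

Here $\Delta_q=\Delta-x_1x_2q^2$ in the first two rows, and $\Delta_q=\Delta'-x_1x_2q^2$ in the last two. The value at $q^2=0$ cancels against wave-function renormalization by the Ward identity.

At fixed $w$, the quantities $1$, $x_1x_2$ and $(1-x_1)(1-x_2)$ integrate to $w$, $w^3/6$ and $w(1-w)+w^3/6$. The $q^2$ term is then (2.7).

### A.3 Box corrections

Following a suggestion in [13], we integrate out the partners first, at constant $\psi$. This leaves a quadratic form $-\Phi(-k)N(k)\Phi(k)$ for the bosons $\Phi=(A,\phi)$.

Let $J_\mu(O)=\sum_\psi\bar\psi\gamma_\mu O\psi$, and use

$$\bar\psi\gamma^\mu\hat k\gamma^\nu\psi=k^\mu J^\nu+k^\nu J^\mu-\eta^{\mu\nu}k\!\cdot\!J\pm i\epsilon^{\mu\rho\nu\sigma}k_\rho J_\sigma .$$

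Bose symmetry keeps only the part of $N$ invariant under exchanging its two indices together with $k\to-k$. Up to a common sign, its blocks are

$$\begin{aligned}N_{AA}^{\mu\nu}&=i\big(k^\mu J^\nu+k^\nu J^\mu-\eta^{\mu\nu}k\!\cdot\!J\big)(a_A)\pm i\epsilon^{\mu\rho\nu\sigma}k_\rho J_\sigma(a_S),\\N_{\phi\phi}&=i\,k\!\cdot\!J(b_A),\qquad N^\mu_{A\phi}=J^\mu(d).\end{aligned}$$

The bosonic determinant gives, at second order in $N$,

$$\mathcal L=-i\int\frac{d^4k}{(2\pi)^4}\,{\rm Tr}\,(\mathcal GN\mathcal GN),\qquad\mathcal G=\frac{{\rm diag}(-\eta^{\mu\nu},1)}{k^2-M^2}.$$

This integral is finite, so we work in four dimensions. After angular averaging, the numerators are

$$\tfrac52k^2J(a_A)^2,\qquad-\tfrac32k^2J(a_S)^2,\qquad\tfrac14k^2J(b_A)^2,\qquad-2J(d)^2 .$$

A Wick rotation to $k^2=-u$ gives $\mathcal L=-\mathcal B/16\pi^2$, with each $\langle O\rangle$ in (2.9) and (2.10) replaced by $J(O)$. SU(2) invariance separates the singlet and triplet currents. Comparing with (2.1) gives the last term of (2.4), and (2.11).

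### A.4 Checks

The following checks are not used in the proof.

**Vertex.** For $m\ll M$, eq. (2.7) gives $F_1^B-F_1^\Psi=-[3+2\ln(M^2/m^2)]/3M^2$. This reproduces the neutrino charge radius of [14].

**Box.** In the model of section 3.2, take $m=\sqrt2yf\gg M$. For two different fermions with equal $T_3$, the Goldstone box gives the coefficient $-y^2/128\pi^2f^2$. This agrees with eq. (3.38) of [10].

**The sum.** Take a charged vector with a massless neutral partner. At zero momentum transfer, the $e\bar e\to\mu\bar\mu$ amplitude has only the two-vector cut. Its contact term is then proportional to $\int d\hat s\,d\hat t\,|\mathcal M|^2/\hat s^3$, where $\mathcal M$ is the physical pair-production amplitude.

Photon and neutrino exchange [15] give, for $M=1$,

$$|\mathcal M|^2=(\hat t\hat u-1)\left(\frac3{\hat s^2}+\frac2{\hat s\hat t}+\frac1{\hat t^2}\right)-\frac4{\hat t}.$$

In this normalization a charged scalar has $|\mathcal M|^2=(\hat t\hat u-1)/\hat s^2$, whose integral is $1/60$. The four terms above integrate to

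$$\frac1{20}-\frac19+\frac12+\frac13=\frac{139}{180}.$$

This is (4.4) at $\rho=0$, obtained from physical states alone.
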